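\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{braket}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\GHZ}{\mathrm{GHZ}}
\newcommand{\CZ}{C^{\mathrm Z}}
\newcommand{\ED}{E_{\mathrm D}}
\newcommand{\ec}{\varepsilon_{\mathrm c}}
\newcommand{\es}{\varepsilon_{\mathrm s}}
\newcommand{\bz}{\boldsymbol z}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\bH}{\mathbf H}
\DeclareMathOperator{\Tr}{Tr}

\title{A Short Proof of the Conference Key Capacity\\ of GHZ Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\allowdisplaybreaks
\emergencystretch=3em

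\begin{abstract}
Subsets of $K$ users hold independent GHZ states, from which all users want to extract a common secret key, or common GHZ states, by local operations and public classical communication (LOCC). Sun proved that both capacities are given by the partition formula of classical key agreement. We give a shorter, self-contained proof. The converse needs two facts: the eigenvalues of a density operator are at most $1$, and a geometric mean is at most the arithmetic mean. It uses no entropy, and it yields an exponential strong converse. A random linear code achieves the capacity with zero error from at most $K(K-1)$ copies.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{GHZ network} is described by a hypergraph $\cG=([K],\cE)$ whose vertices are $K$ users. For each edge $e$, the users in $e$ share one GHZ state, a uniform superposition over a common bit called the \emph{label} of $e$. The users may process their qubits locally, store them, and talk in public for as many rounds as they like. The \emph{conference key capacity} $C$ is the best rate, per copy of the network, at which they can produce bits that all of them know and that a listener does not. The \emph{GHZ distillation capacity} $\ED$ is the best rate at which they can produce GHZ states on all $K$ users.

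The basic example is the \emph{Bell triangle}, in which every two of three users share a Bell pair. Rate $3/2$ is easy to achieve, while cutting one user off from the other two gives only the upper bound $2$. Vrana and Christandl asked whether LOCC can reach rate $2$ \cite{VC17}. Neumann, Kampermann, Bru{\ss} and Trushechkin showed that $3/2$ is the optimal key rate for users who measure before they communicate \cite{Neumann26}. Sun removed this restriction and found both capacities for every GHZ network \cite{Sun26}. This paper gives a simpler proof of Sun's theorem.

\subsection{Main result}\label{sec:intro-result}

For a partition $\cP$ of the users, let $r_e(\cP)$ count the parts that meet the edge $e$, and put
\begin{align}
\Delta(\cP)=\sum_{e\in\cE}\big(r_e(\cP)-1\big),\qquad
\CZ(\cG)=\min_{\cP:\,|\cP|\ge2}\frac{\Delta(\cP)}{|\cP|-1}. \label{eq:CZ}
\end{align}
This is the key capacity of the classical source formed by the measured labels \cite{CN04,CZ10}; here we take \eqref{eq:CZ} as the definition. The theorem states that $C=\ED=\CZ$ (Theorem~\ref{thm:main}).

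The converse in \cite{Sun26} proves a case of Finner's inequality \cite{Finner92} by induction and extends it from vectors to positive operators. It then decomposes a relative entropy to bound the conditional total correlation of the keys, handles errors by Fano's inequality and continuity of entropy, and reduces each partition to a grouped network. We replace this chain by two short lemmas, which apply to any partition directly and give a stronger conclusion. Achievability in \cite{Sun26} quotes classical key agreement theorems and converts keys into GHZ states by a general lemma. We construct the GHZ states directly. No result from the literature is assumed in either direction.

Two other recent proofs cover networks of bipartite pure states, and each begins by developing a new entanglement monotone. Ishihara, Roga and Takeoka treat both keys and GHZ states \cite{IRT26}. Shekhar and Elkouss treat GHZ states, and evaluate their monotone through Finner's inequality \cite{SE26}. They also prove a strong converse for GHZ distillation from such networks, with a better exponent than ours for Bell pairs. The strong converse below holds for keys as well, and for edges of any size.

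\subsection{The idea of the converse}\label{sec:intro-converse}

Let the users of the Bell triangle measure one after another. User $1$ finds two maximally mixed qubits. The outcome of user $1$ can influence one qubit of user $2$, and the first two outcomes can influence both qubits of user $3$. Every state of $n$ qubits is at most $I$, that is, at most $2^n$ times the maximally mixed state. So each joint outcome is at most $2^{0+1+2}$ times as likely as it would be for independent users. On a general network, with the parts of $\cP$ measuring in turn, the same count gives $2^{\Delta(\cP)}$ (Lemma~\ref{lem:order}). On the other hand, $m$ independent parts that each draw a uniform $L$-bit key agree with probability $2^{-(m-1)L}$. This suggests that $(m-1)L$ cannot much exceed $\Delta(\cP)$, and one use of the inequality of arithmetic and geometric means proves it (Lemma~\ref{lem:key}).

The comparison with independent users is taken from \cite{Sun26}, where the inequality of Lemma~\ref{lem:order} is obtained from Finner's inequality; our contribution is the proof by ordering the parts, and the direct passage from there to the key bound. Replacing an unknown state by the maximally mixed one is a familiar device, used for example in \cite{MW05}. For classical sources, Tyagi and Watanabe derived one-shot converses by comparison with conditionally independent users \cite{TW15}, and Liu, Cuff and Verd\'u applied H\"older's inequality to the probabilities that all users output the same key value \cite{LCV15}. Lemma~\ref{lem:key} is in the spirit of both.

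\subsection{The idea of the achievability}\label{sec:intro-achieve}

Each user measures and announces a few linear forms of its labels, which leaves a uniform superposition over the solutions of a linear system. If every user can tell all solutions apart from its own labels, this superposition is a GHZ state. This is communication for omniscience \cite{CN04}, in its linear zero-error form \cite{Chan11}, run coherently as in \cite{VC19,SW22} and \cite[Section~4]{Sun26}. The uncrossing argument that fixes the number of forms per user, and the random choice of the forms, are standard in coded data exchange \cite{CW14,MPEGR16}. We claim no new idea in this half, and include it because the complete argument is short.

\section{Problem Statement and Main Result}\label{sec:model}

We use the model of \cite{Sun26}.

\emph{Resources.} There are $K\ge2$ users, and $\cE$ is a finite list of subsets of $[K]$, each of size at least two, with repetitions allowed. The network state is
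\begin{align*}
\ket{\Psi_\cG}=\bigotimes_{e\in\cE}\ket{\GHZ_e},\qquad
\ket{\GHZ_e}=\frac1{\sqrt2}\Big(\ket0^{\otimes|e|}+\ket1^{\otimes|e|}\Big),
\end{align*}
where each user in $e$ has one qubit of $\ket{\GHZ_e}$. Taking $N$ copies of the state amounts to listing every edge $N$ times, which multiplies $\Delta(\cP)$ and $\CZ$ by $N$.

\emph{Operations.} A scheme of blocklength $N$ starts from $\ket{\Psi_\cG}^{\otimes N}$ and has an arbitrary finite number of rounds. In each round one user applies a general measurement to its registers, possibly adding ancillas, and broadcasts the outcome, one of finitely many. Both the user and the measurement may depend on the earlier broadcasts. The list of all broadcasts is $F$, and it is all that the eavesdropper sees. Finally, given $F=f$, user $k$ obtains its key $W_k\in\{0,1\}^L$ by a measurement with positive operators $\{M_{k,f,w}\}_w$.

Let $V_{k,f}$ be the product, in time order, of the measurement operators applied by user $k$ along $f$. Different users act on different tensor factors, so on any input state $\rho$ the scheme gives
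\begin{align}
\Pr\{F=f,\ W_1=w_1,\dots,W_K=w_K\}=\Tr\Big[\rho\bigotimes_k\Gamma_{k,f,w_k}\Big], \label{eq:effects}
\end{align}
where $\Gamma_{k,f,w}=V_{k,f}^\dagger M_{k,f,w}V_{k,f}\ge0$.

\emph{Requirements.} With $P$ the distribution \eqref{eq:effects} for the input $\ket{\Psi_\cG}^{\otimes N}$, the two errors of a scheme are
\begin{alignat}{2}
&\text{Correctness:}\qquad&&\ec=1-\Pr\{W_1=\cdots=W_K\}, \label{eq:correct}\\
&\text{Secrecy:}&&\es=\frac12\sum_{f,w}\big|P_{FW_1}(f,w)-2^{-L}P_F(f)\big|. \label{eq:secret}
\end{alignat}

\begin{definition}
A key rate $R$ is achievable if there are schemes with $L\ge RN$ and $\ec,\es\to0$ as $N\to\infty$. For a GHZ rate, the final measurements are replaced by local operations depending on $F$, and the trace distance of their joint output from $\ket{\GHZ_{[K]}}^{\otimes L}$, averaged over $F$, must tend to $0$. The suprema of the achievable key rates and GHZ rates are $C(\Psi_\cG)$ and $\ED(\Psi_\cG)$.
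\end{definition}

If the users measure the output of a GHZ scheme with error $\varepsilon$ in the computational basis, then $(F,W_1,\dots,W_K)$ is within total variation distance $\varepsilon$ of a distribution in which the keys are equal, uniform and independent of $F$. Hence $\ec,\es\le\varepsilon$, and $\ED\le C$.

\begin{theorem}[Sun \cite{Sun26}]\label{thm:main}
Every GHZ network satisfies
\begin{align*}
C(\Psi_\cG)=\ED(\Psi_\cG)=\CZ(\cG).
\end{align*}
\end{theorem}

It remains to prove $C\le\CZ$ and $\ED\ge\CZ$. We do so in the following finite-blocklength forms.
\begin{itemize}
\item \emph{Converse} (Section~\ref{sec:converse}). Every key scheme with $L\ge N\CZ(\cG)$ has
\begin{align}
\ec+\es\ \ge\ 1-2^{-(L-N\CZ(\cG))/2}. \label{eq:strong}
\end{align}
\item \emph{Achievability} (Section~\ref{sec:achieve}). For some $N\le K(K-1)$, there is a scheme that turns $N$ copies into $N\CZ(\cG)$ GHZ states on all users with zero error.
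\end{itemize}

\section{Proof of Theorem~\ref{thm:main}: Converse}\label{sec:converse}

Fix a partition $\cP=\{B_1,\dots,B_m\}$ with $m\ge2$. Write $\ket\Psi=\ket{\Psi_\cG}$ and $\Delta=\Delta(\cP)$, and let $\tau_i$ be the marginal of $\ket\Psi$ on the qubits of the users in $B_i$. The two lemmas are stated for one copy of an arbitrary network, which includes the case of $N$ copies.

\subsection{Measuring one part at a time}

\begin{lemma}[Comparison with independent parts]\label{lem:order}
If $\Lambda_i\ge0$ acts on the qubits of $B_i$, for $i=1,\dots,m$, then
\begin{align*}
\bra\Psi\bigotimes_i\Lambda_i\ket\Psi\ \le\ 2^{\Delta}\prod_i\Tr[\Lambda_i\tau_i].
\end{align*}
\end{lemma}

\begin{proof}
Call an edge that meets $B_i$ \emph{old at $i$} if it also meets one of $B_1,\dots,B_{i-1}$, and \emph{new at $i$} otherwise. Let $n_i$ be the number of edges old at $i$. An edge is old at every part that it meets except the first, so $\sum_in_i=\Delta$. An edge old at $i$ has a qubit outside $B_i$, so its marginal on $B_i$ is the equal mixture of $\ket{0\cdots0}$ and $\ket{1\cdots1}$. Therefore
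\begin{align*}
\tau_i=2^{-n_i}\,\Pi_i\otimes\omega_i,
\end{align*}
where $\Pi_i$ is a projector on the qubits of $B_i$ in old edges, and $\omega_i$ is the marginal on its qubits in new edges.

By scaling, assume $\Lambda_i\le I$. Let the parts perform the measurements $\{\Lambda_i,I-\Lambda_i\}$ in the order $i=1,\dots,m$, and call the first outcome a success. The left side of the lemma is the probability that all parts succeed, and we may assume it is positive. Condition on the success of parts $1,\dots,i-1$. These parts hold no qubit of an edge new at $i$, so those edges are still in their initial state, in tensor product with everything else. Their measurement operators also commute with $\Pi_i$, which fixes $\ket\Psi$. So the conditional state of $B_i$ is $\rho_i\otimes\omega_i$ for a density operator $\rho_i$ supported in the range of $\Pi_i$. The eigenvalues of $\rho_i$ are at most $1$, hence
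\begin{align*}
\rho_i\otimes\omega_i\ \le\ \Pi_i\otimes\omega_i\ =\ 2^{n_i}\tau_i.
\end{align*}
Thus part $i$ succeeds with conditional probability at most $2^{n_i}\Tr[\Lambda_i\tau_i]$. Multiplying over $i$ proves the lemma.
\end{proof}

\subsection{The key bound}

\begin{lemma}[Key bound]\label{lem:key}
Every scheme that produces $L$-bit keys from $\ket\Psi$ satisfies
\begin{align*}
1-\ec-\es\ \le\ \lambda,\qquad\text{where }\ \lambda=2^{(\Delta-(m-1)L)/m}.
\end{align*}
\end{lemma}

\begin{proof}
Let $p(f,w)$ be the probability that $F=f$ and all $K$ keys equal $w$. Let $Q$ be the distribution \eqref{eq:effects} of the same scheme on the input $\bigotimes_i\tau_i$. For fixed $f$, it is a product of one factor per part, so the parts have independent keys given $F$. Write $Q_i(w|f)$ for the probability under $Q$, given $F=f$, that all users in $B_i$ output $w$, and set it to $0$ if $Q_F(f)=0$. Then $\sum_wQ_i(w|f)\le1$, and Lemma~\ref{lem:order} with $\Lambda_i=\bigotimes_{k\in B_i}\Gamma_{k,f,w}$ reads
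\begin{align}
p(f,w)\ \le\ 2^\Delta\,Q_F(f)\prod_{i=1}^mQ_i(w|f). \label{eq:compare}
\end{align}
Now
\begin{align*}
1-\ec-\es\ &\overset{(a)}{\le}\ \sum_{f,w}\min\big\{p(f,w),\,2^{-L}P_F(f)\big\}\\
&\overset{(b)}{\le}\ \lambda\sum_{f,w}\Big[Q_F(f)Q_1(w|f)\cdot\prod_{i=2}^m\big(P_F(f)Q_i(w|f)\big)\Big]^{1/m}\\
&\overset{(c)}{\le}\ \frac\lambda m\sum_{f,w}\Big[Q_F(f)Q_1(w|f)+\sum_{i=2}^mP_F(f)Q_i(w|f)\Big]\ \overset{(d)}{\le}\ \lambda.
\end{align*}
For (a), the sum with $P_{FW_1}$ in place of $p$ equals $1-\es$ by \eqref{eq:secret}, and $P_{FW_1}-p$ is nonnegative with total mass $\ec$ by \eqref{eq:correct}. Step (b) is $\min\{x,y\}\le(xy^{m-1})^{1/m}$ followed by \eqref{eq:compare}; (c) is the inequality of arithmetic and geometric means; and (d) holds because each of the $m$ terms sums to at most $1$ over $(f,w)$.
\end{proof}

\begin{proof}[Proof of the converse in Theorem~\ref{thm:main}]
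Choose $\cP$ to attain the minimum in \eqref{eq:CZ}, and apply Lemma~\ref{lem:key} to $N$ copies of the network, for which $\Delta=N(m-1)\CZ(\cG)$. This gives
\begin{align*}
1-\ec-\es\ \le\ 2^{-\frac{m-1}{m}(L-N\CZ(\cG))},
\end{align*}
and \eqref{eq:strong} follows since $(m-1)/m\ge1/2$. If $L\ge RN$ with $R>\CZ(\cG)$, the right side of \eqref{eq:strong} tends to $1$, so $R$ is not achievable.
\end{proof}

The next example shows how the count separates two networks that, as observed in \cite{Sun26}, have the same entropy on every set of users.

\begin{example}[Three users]\label{ex:triangle}
Take the partition into single users. On the Bell triangle, $(n_1,n_2,n_3)=(0,1,2)$, so on $N$ copies $\lambda=2^{(3N-2L)/3}$ and the rate is at most $3/2$. On two GHZ states held by all three users, both qubits of user $2$ belong to old edges. Then $(n_1,n_2,n_3)=(0,2,2)$, and the bound on the rate is $2$.
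\end{example}

\section{Proof of Theorem~\ref{thm:main}: Achievability}\label{sec:achieve}

By \eqref{eq:CZ}, $D\,\CZ(\cG)$ is an integer for some $D\in\{1,\dots,K-1\}$. After listing every edge $D$ times, we may therefore assume that $c=\CZ(\cG)$ is an integer, and it suffices to obtain $Kc$ GHZ states from $K$ copies. Put $q=2^K$, and read the $K$ labels of an edge $e$ in these copies as one element $z_e$ of the field $\F_q$. With $\bz=(z_e)_{e\in\cE}$, and $\bz_{(k)}=(z_e)_{e\ni k}$ the labels of user $k$, the state is
\begin{align}
\ket{\Psi_\cG}^{\otimes K}=q^{-|\cE|/2}\sum_{\bz\in\F_q^{\cE}}\bigotimes_k\ket{\bz_{(k)}}. \label{eq:state}
\end{align}

The first lemma chooses the number $t_k$ of linear forms that user $k$ announces. For a set $B$ of users, write $t(B)=\sum_{k\in B}t_k$, and let $\cE_B$ be the list of edges contained in $B$.

\begin{lemma}[Number of forms]\label{lem:rates}
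There are integers $t_1,\dots,t_K\ge0$ with $t([K])=|\cE|-c$ and $t(B)\ge|\cE_B|$ for every $B\subsetneq[K]$.
\end{lemma}

\begin{proof}
Let $d(A)$ be the number of edges that meet $A$. Checking one edge at a time shows that $d(A)+d(A')\ge d(A\cup A')+d(A\cap A')$. Consider the vectors $t\in\mathbb Z^K$ with
\begin{align}
t(A)\le d(A)-c\qquad\text{for all nonempty }A\subseteq[K]. \label{eq:feasible}
\end{align}
The vector $(-c,\dots,-c)$ is one of them; choose one with the largest sum. Call a nonempty set \emph{tight} if it satisfies \eqref{eq:feasible} with equality. Every user $k$ lies in a tight set, since otherwise $t_k$ could be increased by $1$. If two tight sets $A,A'$ intersect, their union is tight, because
\begin{align*}
t(A\cup A')&=t(A)+t(A')-t(A\cap A')\\
&\ge d(A)+d(A')-d(A\cap A')-c\ \ge\ d(A\cup A')-c.
\end{align*}
So the maximal tight sets form a partition $\cP$. Since $\sum_{A\in\cP}d(A)=\sum_er_e(\cP)$,
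\begin{align*}
t([K])=\sum_{A\in\cP}\big(d(A)-c\big)=|\cE|+\Delta(\cP)-c\,|\cP|\ \ge\ |\cE|-c.
\end{align*}
The last step is $\Delta(\cP)\ge c(|\cP|-1)$, which holds by \eqref{eq:CZ} if $|\cP|\ge2$ and trivially if $|\cP|=1$. With \eqref{eq:feasible} for $A=[K]$, this gives $t([K])=|\cE|-c$. Subtracting \eqref{eq:feasible} for $A=[K]\setminus B$ gives $t(B)\ge|\cE|-d([K]\setminus B)=|\cE_B|$. The case $B=\{k\}$ gives $t_k\ge0$.
\end{proof}

The second lemma chooses the forms.

\begin{lemma}[Choice of forms]\label{lem:forms}
There is a matrix $\bH$ over $\F_q$ with $|\cE|-c$ rows, each a linear form in the labels of a single user, such that $\bz\mapsto\bz_{(k)}$ is injective on $\ker\bH$ for every $k$.
\end{lemma}

\begin{proof}
For each $k$, take as rows $t_k$ linear forms in $\bz_{(k)}$, all chosen independently and uniformly at random. Let $B(\bz)=\{k:\bz_{(k)}\ne0\}$, and call $\bz$ \emph{bad} if $\bz\ne0$, $\bH\bz=0$ and $B(\bz)\ne[K]$. We need an $\bH$ with no bad vector. A vector with $B(\bz)=B$ vanishes outside $\cE_B$, so there are at most $q^{|\cE_B|}$ of them, and each lies in $\ker\bH$ with probability $q^{-t(B)}$. By Lemma~\ref{lem:rates}, the expected number of bad vectors is at most
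\begin{align*}
\sum_{\emptyset\ne B\subsetneq[K]}q^{|\cE_B|-t(B)}\ \le\ 2^K-2\ <\ q-1.
\end{align*}
So some $\bH$ has fewer than $q-1$ bad vectors. It then has none, since all $q-1$ nonzero multiples of a bad vector are bad.
\end{proof}

\begin{proof}[Proof of the achievability in Theorem~\ref{thm:main}]
Each user measures the values of its rows of $\bH$ and broadcasts them. That is, it performs the projective measurement whose subspaces are spanned by the basis states $\ket{\bz_{(k)}}$ on which these forms take given values. After the outcome $f$, the state \eqref{eq:state} becomes the uniform superposition over the solutions of $\bH\bz=f$. These form a coset of $\ker\bH$, of size $2^L$ with $L=K\dim\ker\bH\ge Kc$. The users list the solutions as $\bz^w$, $w\in\{0,1\}^L$, by a rule fixed in advance. By Lemma~\ref{lem:forms}, the strings $\bz^w_{(k)}$ are distinct for distinct $w$. So user $k$ can apply a permutation of its basis states that takes $\ket{\bz^w_{(k)}}$ to $\ket w\ket{0\cdots0}$ for every $w$, and discard the zeros. The result, for every $f$, is
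\begin{align*}
2^{-L/2}\sum_w\ket w^{\otimes K}=\ket{\GHZ_{[K]}}^{\otimes L}.
\end{align*}
In terms of the original network, $N=KD\le K(K-1)$ copies give at least $N\CZ(\cG)$ GHZ states with zero error. Repeating the scheme on blocks of $N$ copies gives $\ED(\Psi_\cG)\ge\CZ(\cG)$, which completes the proof of Theorem~\ref{thm:main}.
\end{proof}

The same steps can be carried out after measuring all labels. Then $\bz$ is uniform on the coset given $f$, and every user finds its index $w$, which is a zero-error key. So measuring first achieves the conference key capacity.

\section{Conclusion}\label{sec:conclusion}

The numerator $\Delta(\cP)$ of the partition formula counts the labels that a part shares with earlier parts, when the parts are visited in any fixed order. Each such label raises the probability of an outcome by a factor of at most $2$, and this bounds the key length under all LOCC schemes, with a strong converse. A linear code meets the bound exactly. The further result of \cite{Sun26} that $C=\ED$ for every pure source, and the extension there to nonuniform labels, are not part of Theorem~\ref{thm:main}; we have neither used nor reproved them.

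\end{document}
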